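# Implicit–explicit SAV schemes of every order on variable time steps: optimal error estimates, rough data and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Shen proved that their implicit–explicit BDF$k$ scalar auxiliary variable (SAV) schemes converge with order $k$ in $H^2$, for $k\le5$, constant steps and smooth solutions. We prove this estimate on variable time steps, without growth conditions on the nonlinearity, for a class of backward formulas that contains BDF1–BDF6 and formulas of every order. On graded meshes we obtain the full order for the Allen–Cahn and Cahn–Hilliard equations with initial data only in $H^s$, $s>1$. We show that the condition $s>1$ cannot be relaxed to $s=1$, and we determine exactly which exponents $p\ge2$ in the SAV correction give order $k$. In particular, the first-order scheme as originally defined can fail to converge, even for the heat equation with analytic data.

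## 1. Introduction

The schemes of Huang and Shen [1] take one implicit–explicit BDF$k$ step and multiply the result by $\eta=1-(1-\xi)^p$. Here $\xi$ is the ratio of an auxiliary energy to the true energy. Their main result [1, Theorems 3 and 5] is an $O(\tau^k)$ error bound in $H^2$ for equations of Allen–Cahn and Cahn–Hilliard type, with $p=\max(3,k+1)$. It assumes $k\le5$, a constant step $\tau$, growth conditions on the nonlinearity, and $k+1$ time derivatives of the solution that are square integrable up to $t=0$.

**Previous results.** The strongest related results known to us are the following.

- Zhang and Shen [2] proved the same estimate for a relaxed version of the scheme, again for $k\le5$ and constant steps. Yu and Chen [3] treated BDF6 SAV schemes with constant steps for Allen–Cahn equations, including time-fractional ones.
- On variable steps, Hou and Qiao [4] proved second-order $H^1$ estimates for a different SAV scheme, for step ratios up to about $4.86$ and solutions that are regular in time.
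- Without SAV, variable-step BDF3 was analysed for parabolic problems in [5, 6], among others. Le Roux [7] treated general multistep methods. To our knowledge, the available variable-step bounds for BDF4–BDF6 depend on the total variation of the step sequence.
- For nonsmooth data, Li and Ma [8] obtained order $k$ on graded meshes with an exponential integrator. Their result covers the Allen–Cahn equation with merely continuous data. It requires the nonlinearity to act in the state space without loss of derivatives, which excludes the Cahn–Hilliard equation.

**What is new.**

1. Theorem A extends the estimates of [1, 2] to every order $k$ and to variable steps, and removes the growth conditions. The total variation of the steps may be unbounded. For $k\le6$ the scheme is the BDF$k$ scheme of [1].
2. Theorem B gives order $k$ for data in $H^s$, $s>1$. It needs no assumption on the time regularity of the solution, no higher compatibility conditions and no high-order starting procedure.
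3. Theorem C shows that, among exponents $p\ge2$, order $k$ holds in general exactly when $p\ge\max(3,k+1)$. This disproves the assertion in [1, Remark 3] that $p=2$ suffices for $k=1$. It also shows that Theorem B is false for $s=1$.

The main tools are a bound for the Green function of variable-step backward formulas (Theorem 3) and a logarithmic estimate for $\xi$.

Our mesh condition involves a constant that we do not evaluate. For $k=2,3$ it therefore does not replace the explicit ratio bounds of [4, 5, 6]. As in [1], the constants depend on the final time.

## 2. Setting and results

### 2.1 The equations

Let $\Omega$ be a smooth bounded domain or a flat torus of dimension $d\le3$, and let $\lambda\ge0$. We study
$$u_t+Au+Mf(u)=0,\qquad A=M(-\Delta+\lambda),\tag{1}$$
in two cases:

- $m=1$ (Allen–Cahn type): $M=I$, with Dirichlet, Neumann or periodic conditions;
- $m=2$ (Cahn–Hilliard type): $M=-\Delta$, with Neumann or periodic conditions.

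The function $f\in C^{m+1}(\mathbb R)$, which is $-g$ in [1], has a primitive $F$ with $\inf F>0$. Write $\|\cdot\|$ for the $L^2$ norm, and put
$$E(v)=\int_\Omega\Big(\tfrac12|\nabla v|^2+\tfrac\lambda2v^2+F(v)\Big),\qquad \mu(v)=-\Delta v+\lambda v+f(v),\qquad K(v)=\|M^{1/2}\mu(v)\|^2 .$$
Thus $E$ has a positive lower bound, and the energy law is $\frac d{dt}E(u)=-K(u)$.

Let $V^s$ be the Hilbert scale with norms $\|v\|_s=\|(I+A)^{s/(2m)}v\|$. For $s\ge0$, $V^s$ is the domain of $(I-\Delta)^{s/2}$ and embeds in $H^s$. We have $V^1=H^1$, or $H^1_0$ in the Dirichlet case, and $V^s=H^s\cap V^1$ for $1\le s<3/2$. The operator $M$ maps $V^s$ boundedly into $V^{s-2m+2}$.

### 2.2 Backward formulas

Consider a mesh $0\le t_0<\dots<t_N=T$. Put $\tau_n=t_n-t_{n-1}$, $\tau=\max\tau_n$ and $\omega_n=\tau_n/\tau_{n-1}$. A *stable backward formula of order $k$* with $q\ge k$ steps is an operator
$$D_nv=\frac1{\tau_n}\sum_{i=0}^qa_{n,i}v^{n-i}\qquad(n\ge q)$$
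with the following two properties.

**(F1)** The $a_{n,i}$ are fixed $C^1$ functions of $(\omega_{n-q+2},\dots,\omega_n)\in(0,\infty)^{q-1}$, and $a_{n,0}>0$. Moreover $D_nv=v'(t_n)$ for polynomials of degree at most $k$.

**(F2)** If $a_i$ are the coefficients for constant steps and $a(\zeta)=\sum a_i\zeta^i$, then $a(\zeta)\notin(-\infty,0]$ for $|\zeta|\le1$, $\zeta\ne1$.

Variable-step BDF$k$ differentiates at $t_n$ the interpolant with nodes $t_n,\dots,t_{n-k}$. It satisfies (F1), since $a_{n,0}=\sum_{i=1}^k\tau_n/(t_n-t_{n-i})$. For $k\le6$ it satisfies (F2). Indeed, $a(\zeta)=\sum_{j=1}^k(1-\zeta)^j/j$ then vanishes in the closed unit disc only at $1$, and $|\arg a|$ is bounded away from $\pi$ there [10, Section V.2].

Stable multistep methods of arbitrary order for parabolic problems go back to Cryer [11]. The following construction gives formulas of the form we need. We make no claim about their efficiency.

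**Proposition 1.** *Stable backward formulas exist for every order $k$.*

*Proof.* Let $k\ge2$ and $\chi(x)=x/(1-e^{-x})$. For an integer $R\ge2$ expand
$$\chi\big(-R^{-1}\log(1-W)\big)=1+\sum_{j\ge1}\gamma_jW^j .$$
Each $\gamma_j$ is $O(1/R)$, so we may fix $R$ with $\sum_{j=1}^{k-1}2^j|\gamma_j|<1$. Set
$$a(\zeta)=(1-\zeta)\Big(1+\sum_{j=1}^{k-1}\gamma_j(1-\zeta^R)^j\Big),\qquad q=R(k-1)+1\ge k+1 .$$
Both factors have positive real part for $|\zeta|\le1$, $\zeta\neq1$. This gives (F2) and $a_0>0$. Substituting $W=1-e^{-Rx}$ gives $a(e^{-x})=x+O(x^{k+1})$, which is order $k$ for constant steps.

On a general mesh let $P$ be the polynomial of degree at most $q-1$ interpolating $v$ at $t_{n-1},\dots,t_{n-q}$. Then $\tau_nD_nv=a_0v^n+\sum_{i=1}^qa_iP(t_n-i\tau_n)$ satisfies (F1). ∎

### 2.3 The scheme

Fix a stable backward formula of order $k$ and an integer $p\ge2$. Let $B_nv$ be the value at $t_n$ of the polynomial of degree at most $k-1$ interpolating $v$ at $t_{n-1},\dots,t_{n-k}$.

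Start from $u^j=\bar u^j\in V^2$ for $0\le j<q$, and $r^{q-1}=E(u^{q-1})$. For $n\ge q$ compute
$$a_{n,0}\bar u^n+\sum_{i=1}^qa_{n,i}u^{n-i}+\tau_nA\bar u^n+\tau_nMf(B_n\bar u)=0,\tag{2}$$
$$\tilde r^n=\frac{r^{n-1}}{1+\tau_nK(\bar u^n)/E(\bar u^n)},\qquad \xi^n=\frac{\tilde r^n}{E(\bar u^n)},\qquad \eta^n=1-(1-\xi^n)^p,\qquad u^n=\eta^n\bar u^n .\tag{3}$$
By induction $\bar u^n\in V^{m+1}$, so $K(\bar u^n)$ is finite.

The *plain scheme* takes $r^n=\tilde r^n$. With BDF$k$ and constant steps it is the scheme of [1]. The proof of its unconditional stability [1, Theorem 1] uses only (3), so it holds for every formula and every mesh.

In Theorems A and B, $r^n$ may be **any number between $\tilde r^n$ and $E(u^n)$**. This includes the relaxed scheme of [2].

### 2.4 Meshes

Put $\ell_n=|\log\omega_n|$ for $2\le n\le N$, and $\ell_n=0$ otherwise. Theorem 3 below assigns to the formula and to each $\beta>0$ an integer $L(\beta)$. We call a mesh *$(\beta,J)$-admissible* if $\ell_n\le J$ for all $n$, and
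$$\ell_{n+1}+\dots+\ell_{n+L(\beta)}\le\beta\quad\text{for all but at most $J$ values of }n\ge0 .$$
The following meshes are admissible with $\beta$ and $J$ independent of $N$.

- Meshes whose ratios vary arbitrarily within the fixed window $|\log\omega_n|\le1/L(1)$.
- Meshes whose step changes any number of times, by factors between $e^{-\beta}$ and $e^\beta$, provided the changes are at least $L(\beta)$ steps apart. For ordinary differential equations, such conditions go back to Gear and Tu [9].
- For any fixed $\gamma\ge1$, the graded meshes
$$t_n=T\Big(\frac{n+1}{N+1}\Big)^\gamma,\qquad 0\le n\le N.\tag{4}$$
 These satisfy $\ell_n\le(\gamma-1)/(n-1)$.

Constants $c,C>0$ may depend on the equation, the solution, $T$, the formula, $p$, $\beta$, $J$ and the constants in the hypotheses. They do not otherwise depend on the mesh.

### 2.5 Main results

**Theorem A.** *Let $p\ge3$, and let $u$ solve (1) with*
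$$u\in C([0,T];V^2)\cap H^k(0,T;V^m)\cap H^{k+1}(0,T;V^{2-m}).$$
*Take a $(\beta,J)$-admissible mesh with $t_0=0$, and starting values with $\|u^j-u(t_j)\|_2\le C_0\tau^k$. If $N\tau^{p-1}\le c$, then*
$$\max_n\big(\|u^n-u(t_n)\|_2+\|\bar u^n-u(t_n)\|_2\big)\le C(\tau^k+N\tau^p),\qquad \max_n|1-\xi^n|\le C\tau .$$
*In particular, if $N\tau$ is bounded and $p\ge\max(3,k+1)$, the $H^2$ error is $O(\tau^k)$ as $\tau\to0$.*

The regularity required here follows from the hypotheses of [1, Theorems 3 and 5].

For rough data we use an index $\sigma\in[1,2]$ such that
$$\sigma>d/2,\qquad\text{or}\qquad\sigma=1\text{ and $f$ is a polynomial of degree at most }3.\tag{H}$$

**Theorem B.** *Let $f\in C^\infty$, with $f(0)=0$ in the Dirichlet case, and assume (H). Let $u_0\in V^s$ with $\sigma<s\le\sigma+1$, and let $u\in C([0,T];V^\sigma)$ be a mild solution of (1) with $u(0)=u_0$. Take $p\ge\max(3,k+1)$, the mesh (4) with $\gamma>2mk/(s-\sigma)$, and*
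$$u^0=\dots=u^{q-1}=(I+t_0A)^{-1}u_0 .$$
*Then for all large $N$ and all $n$,*
$$\|u^n-u(t_n)\|_\sigma+t_n^{(2-\sigma)/(2m)}\|u^n-u(t_n)\|_2\le CN^{-k}.$$
*The same bound holds for $\bar u^n$.*

A suitable $\sigma$ exists for every $s>1$ if $d\le2$ or $f$ is cubic, and for every $s>3/2$ in general (decrease $s$ if necessary).

For $f(u)=u^3-u$ the mild solution exists in $V^1$ for all time. This follows from the standard local theory [13] and the energy bound. So for the classical Allen–Cahn and Cahn–Hilliard equations, Theorem B applies to every $u_0\in V^s$ with $s>1$ and every $T$.

**Theorem C.** *Apply the plain scheme to $u_t=u_{xx}$ on $(0,\pi)$ with Dirichlet conditions, $E(v)=1+\frac12\|v_x\|^2$ and $T=2$. Put $\psi_l=\sqrt{2/\pi}\sin lx$ and $\mathrm{err}_N=\max_n\|u^n-u(t_n)\|$. In (i) and (ii) take $u_0=10\psi_1$, $t_0=0$, constant steps and exact starting values.*

*(i) For BDF1 and $p=2$, we have $\liminf_{N\to\infty}\mathrm{err}_N>0$.*

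*(ii) For any stable backward formula of order $k\ge2$ and any $2\le p\le k$, we have $N^k\mathrm{err}_N\to\infty$.*

*(iii) Let $u_0=\sum_{j\ge0}(j+1)^{-1}2^{-j}\psi_{2^j}\in H^1_0$. Use BDF1, any $p\ge2$, the mesh (4) with any $\gamma\ge1$, and the starting value of Theorem B. Then $\mathrm{err}_N\ge c(\log N)^{-2p}$ for large $N$. If $p$ is even, then $\liminf\mathrm{err}_N>0$.*

## 3. The discrete Green function

Fix $\alpha\ge0$, and put $z_n=\tau_n\alpha$ and $\varphi(z)=z/(1+z)$. For $j\ge q$ let $G_{nj}(\alpha)=y_n$, where
$$\sum_{i=0}^qa_{n,i}y_{n-i}+z_ny_n=\delta_{nj}\quad(n\ge j),\qquad y_n=0\quad(n<j).$$
Write $t_{nj}=t_n-t_{j-1}$ and $\Phi_{nj}=\sum_{i=j}^n\varphi(z_i)$.

**Theorem 3.** *For each stable backward formula and each $\beta>0$ there is an integer $L(\beta)$ with the following property. On every $(\beta,J)$-admissible mesh,*
$$|G_{nj}(\alpha)|\le\frac{C\,e^{-c\Phi_{nj}}}{1+\alpha t_{nj}}\qquad(\alpha\ge0,\ q\le j\le n\le N),\tag{5}$$
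*where $c$ and $C$ depend only on the formula, $\beta$ and $J$.*

We need a version of the classical stability principle for slowly varying systems (compare [14]).

**Lemma 2.** *Let $\mathcal Z$ be a compact set of square matrices of spectral radius less than $1$, and let $b>0$. There are $C$ and $\varrho<1$ such that $\|X_l\cdots X_1\|\le C\varrho^l$ whenever there are $Z_i\in\mathcal Z$ with*
$$\sum_i\|X_i-Z_i\|+\sum_i\|Z_{i+1}-Z_i\|\le b .$$

*Proof.* A circle of radius less than $1$ encloses the spectra of all $Z\in\mathcal Z$. By Cauchy's formula there is $l_0$ with $\|Z^{l_0}\|\le1/4$ on $\mathcal Z$. Choose $\varepsilon>0$ so that any product of $l_0$ matrices, all within $\varepsilon$ of one $Z\in\mathcal Z$, has norm at most $1/2$.

Cut the product into groups of $l_0$ factors and a remainder. All but at most $b/\varepsilon$ of the groups have norm at most $1/2$. The other groups and the remainder are bounded, since $\|X_i\|\le b+\max_{\mathcal Z}\|Z\|$. ∎

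*Proof of Theorem 3.* Write the homogeneous recurrence as $\mathbf y_n=X_n\mathbf y_{n-1}$, where $\mathbf y_n=(y_n,\dots,y_{n-q+1})$. The companion matrix $X_n$ has first row $\big(-a_{n,i}/(a_{n,0}+z_n)\big)_{i=1}^q$.

Call a block of indices $(j,j+l]$, with $j\ge q$, *regular* if $\sum_{i=j-q+2}^{j+l}\ell_i\le\beta$. Sub-blocks of regular blocks are regular. In a regular block, any two of $\tau_{j-q+1},\dots,\tau_{j+l}$ differ by a factor of at most $e^\beta$. In Steps 1–3, constants depend only on the formula and $\beta$.

*Step 1: the case $\alpha=0$.* Since $\sum_ia_{n,i}=0$, the differences $y_n-y_{n-1}$ satisfy a $(q-1)$-step recurrence with coefficients $a_{n,0}+\dots+a_{n,i}$. For constant steps its generating polynomial is $a(\zeta)/(1-\zeta)$. This equals $1$ at $\zeta=1$ by (F1), so by (F2) it has no zero in the closed disc. Its companion matrix therefore has spectral radius less than $1$.

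On a regular block, the deviations from this matrix sum to at most a constant. Lemma 2 gives $L_0$ such that, over each regular block of length $L_0$, the vector of the last $q-1$ differences is reduced in norm by a factor of at least $4$. If $q=1$ there are no such differences, and we take $L_0=1$.

*Step 2: small $z$.* For a state $\mathbf y_n$ define
$$\mathbf d_n=\big(y_i-y_{i-1}+\varphi(z_i)y_n\big)_{i=n-q+2}^n,\qquad|\mathbf y_n|_n=|y_n|+H|\mathbf d_n|,$$
where $H>0$ is fixed below. Since $0\le\varphi\le1$, these norms are equivalent to the Euclidean norm, uniformly in $n$ and $\alpha$.

Let $(j,n]$ be regular of length $L_0$, and suppose $w=\alpha(t_n-t_j)\le1$. Then $z_i=O(w)$ for $j-q+2\le i\le n$. We follow two kinds of initial state.

First let $y_j=1$ and $\mathbf d_j=0$. The sequence $\hat y_i=1-\alpha(t_i-t_j)$ agrees with this initial state up to $O(w^2)$. The formula is exact on linear functions, so the residual of $\hat y$ in the recurrence is $z_i(\hat y_i-1)=O(w^2)$. Hence $y_i=\hat y_i+O(w^2)$ throughout the block, and
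$$y_n=1-w+O(w^2),\qquad\mathbf d_n=O(w^2).$$

Next let $y_j=0$, with $\mathbf d_j$ arbitrary. The matrices $X_i$ differ by $O(w)$ from those for $\alpha=0$. By Step 1,
$$|y_n|\le C_1|\mathbf d_j|,\qquad|\mathbf d_n|\le\big(\tfrac14+O(w)\big)|\mathbf d_j|.$$

Take $H=4C_1$. Every state is the sum of a multiple of the first state and a state of the second kind, and its norm is the sum of their norms. So the block product, from $|\cdot|_j$ to $|\cdot|_n$, has norm at most
$$\max\big(1-w+Cw^2,\ \tfrac12+Cw\big).$$
There is therefore $w_*\in(0,1]$ such that this norm is at most $e^{-w/2}$ whenever $w\le w_*$.

*Step 3: longer blocks.* Put $z_*=w_*/L_0$. Consider a regular block whose length $L_1$ is a multiple of $L_0$. Call it *stiff* if it contains an index with $z_i>z_*$. If it is not stiff, Step 2 bounds the norm of its product by $\exp(-\frac12\sum z_i)$.

In a stiff block, all $z_i\ge e^{-\beta}z_*$. Let $Z(z)$ be the companion matrix for constant steps. The set
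$$\mathcal Z=\{Z(z):e^{-\beta}z_*\le z\le\infty\}$$
is compact. Its members have spectral radius less than $1$, by (F2) and because $Z(\infty)$ is nilpotent. By (F1), and because $zZ'(z)$ is bounded,
$$\|X_i-Z(z_i)\|\le C\sum_{l=i-q+2}^i\ell_l,\qquad\|Z(z_{i+1})-Z(z_i)\|\le C\ell_{i+1}.$$
Thus Lemma 2 applies with $b$ independent of $L_1$. Fix $L_1$ so large that the product over every stiff regular block has norm at most $e^{-\beta-1}$, in the norms of Step 2. Define
$$L(\beta)=L_1+q-1 .$$

*Step 4: conclusion.* For the Green function, $\mathbf y_j=((a_{j,0}+z_j)^{-1},0,\dots,0)$. Cut $(j,n]$ into blocks of length $L_1$ and a shorter remainder. At most $J$ blocks are not regular. These blocks and the remainder contain a bounded number of indices, and all $X_i$ are bounded because $\ell_i\le J$.

Let $P$ be the number of stiff regular blocks, and let $c=1/(4L_1)$. Step 3 gives
$$|G_{nj}|\le C(1+z_j)^{-1}e^{-\beta P}e^{-2c\Phi_{nj}}.$$

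Consider the running maximum $\max(1,z_j,\dots,z_i)$. It is unchanged across a non-stiff regular block. It grows by a factor of at most $e^\beta$ across a stiff one, and by a bounded total factor over all other indices. Hence
$$1+\alpha t_{nj}=1+\sum_{i=j}^n(1+z_i)\varphi(z_i)\le C(1+z_j)e^{\beta P}(1+\Phi_{nj}).$$
Multiplying the last two inequalities gives (5). ∎

## 4. Stability

In this section the mesh is admissible and $\sigma\in[1,2]$. Put
$$\kappa=\frac1{2m},\qquad\theta=\frac{2-\sigma}{2m},\qquad\|v\|_{(t)}=\|v\|_\sigma+t^\theta\|v\|_2,\qquad|h|_{(t)}=\|h\|+t^\theta\|h\|_1,$$
with $t^0=1$. Time-weighted norms of this kind go back to Fujita and Kato [15]. For a sequence $y$ put
$$[y]_n=\max_{q\le j\le n}\|y^j\|_{(t_j)}+\Big(\sum_{j=q}^n\tau_j\|y^j\|_{m+1}^2\Big)^{1/2},\qquad[y]_{q-1}=0 .$$

### 4.1 The linear estimate

**Lemma 4.** *Let $y^0=\dots=y^{q-1}=0$ and $\tau_n(D_ny+Ay^n)=b_n+\tau_ng_n+\tau_nMh_n$ for $n\ge q$. Then, with sums over $q\le j\le n$,*
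$$[y]_n\le C\sum\|b_j\|_{(t_j)}+C\Big(\sum\tau_j\|g_j\|_{2-m}^2\Big)^{1/2}+C\Big(\sum\tau_j|h_j|_{(t_j)}^5\Big)^{1/5}.$$

*Proof.* We have $y^n=\sum_jG_{nj}(A)(b_j+\tau_jg_j+\tau_jMh_j)$. Expand in eigenfunctions of $A$, and write $\Lambda=1+\alpha$ for an eigenvalue $\alpha$. From (5),
$$|G_{nj}|\le C(\Lambda t_{nj})^{-\vartheta}\qquad(0\le\vartheta\le1).\tag{6}$$
Also $z_i|G_{nj}|\le C\varphi(z_i)e^{-c\Phi_{nj}}$ for $i=j$ and for $i=n$. Comparing the resulting sums with $\int_0^\infty e^{-cx}dx$, and using $\sum\tau_i\le T$, gives
$$\sup_n\sum_j\tau_j\Lambda|G_{nj}|+\sup_j\sum_n\tau_n\Lambda|G_{nj}|\le C.\tag{7}$$
Since $|G_{nj}|\le C$, (7) also holds with $|G_{nj}|^2$ in place of $|G_{nj}|$.

*The terms $b_j$.* Since $t_n^\theta\le t_j^\theta+t_{nj}^\theta$, (6) with $\vartheta=0$ and $\vartheta=\theta$ gives $\|G_{nj}(A)b_j\|_{(t_n)}\le C\|b_j\|_{(t_j)}$. By (7),
$$\sum_n\tau_n\|G_{nj}(A)b_j\|_{m+1}^2\le C\|b_j\|_1^2 .$$
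Now sum over $j$ by the triangle inequality.

*The terms $g_j$.* For one spectral component $x_n=\sum_j\tau_jG_{nj}g_j$, the Cauchy–Schwarz inequality and (7) give
$$\Lambda x_n^2\le C\sum_j\tau_jg_j^2,\qquad\sum_n\tau_n\Lambda^2x_n^2\le C\sum_n\tau_n\sum_j\tau_j\Lambda|G_{nj}|g_j^2\le C\sum_j\tau_jg_j^2 .$$
So the contribution $x^n$ of these terms to $y^n$ satisfies
$$\|x^n\|_2^2\le C\sum\tau_j\|g_j\|_{2-m}^2,\qquad\sum\tau_j\|x^j\|_{m+1}^2\le C\sum\tau_j\|g_j\|_{1-m}^2 .\tag{8}$$

*The terms $h_j$.* We have $\|Mh\|_{3-2m}\le C\|h\|_1$. Apply (6) with $\vartheta=1-\kappa$ and $\vartheta=1-\kappa-\theta\ge0$, and use $t_{nj}\le t_n$. This gives
$$\|G_{nj}(A)Mh_j\|_{(t_n)}\le C(t_n/t_j)^\theta\,t_{nj}^{\kappa-1}|h_j|_{(t_j)} .$$
Since $\theta\le1/2$ and $1-\kappa\le3/4$,
$$\sum_j\tau_j\big((t_n/t_j)^\theta t_{nj}^{\kappa-1}\big)^{5/4}\le\int_0^{t_n}\big((t_n/t)^\theta(t_n-t)^{\kappa-1}\big)^{5/4}dt\le C.\tag{9}$$
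Hölder's inequality now bounds the first part of $[y]_n$.

For the second part, apply the second inequality of (8) to $Mh_j$, using
$$\|Mh_j\|_{1-m}\le C\|h_j\|_{m-1}\le Ct_j^{-(m-1)\theta}|h_j|_{(t_j)} .$$
As $(m-1)\theta\le1/4$, the weight lies in $L^{10/3}(0,T)$. Hölder's inequality finishes the proof. ∎

### 4.2 The nonlinear estimate

Assume (H). If $\|v\|_{(t)}$ and $\|w\|_{(t)}$ are at most $C_0$ and $t\le T$, then
$$|f(v)-f(w)|_{(t)}+|E(v)-E(w)|\le C(C_0)\,\|v-w\|_{(t)} .\tag{10}$$
For $\sigma>d/2$ this follows from $V^\sigma\subset H^1\cap L^\infty$ and the chain rule. In the cubic case it follows from $H^1\subset L^6$, which gives
$$\|v_1v_2v_3\|+t^\theta\|\nabla(v_1v_2v_3)\|\le C\prod_i\big(\|v_i\|_{H^1}+t^\theta\|v_i\|_{H^2}\big).\tag{11}$$
In the Dirichlet case $f(v)-f(w)$ has zero trace, so it belongs to $V^1$.

Let $u\in C([t_0,T];V^2)\cap C^1([t_0,T];L^2)$ solve (1), with $\|u(t)\|_{(t)}\le C_0$. The equation gives $u\in C([t_0,T];V^{m+1})$, and the energy law holds. If $\sigma<2$, assume also that $t_n\le C_0t_{n-1}$ for $n\ge1$. The norms $\|\cdot\|_{(t_n)}$ at neighbouring nodes are then uniformly equivalent.

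Put $U^n=u(t_n)$, and split the defect in any way as
$$\tau_n\big(D_nU+AU^n+Mf(B_nU)\big)=b_n+\tau_ng_n+\tau_nMh_n .$$
With unlabelled sums over $q\le n\le N$, define
$$\mathcal R=\sum_{j<q}\|u^j-U^j\|_{(t_j)}+\sum\|b_n\|_{(t_n)}+\Big(\sum\tau_n\|g_n\|_{2-m}^2\Big)^{1/2}+\Big(\sum\tau_n|h_n|_{(t_n)}^5\Big)^{1/5},$$
$$I_n=\int_{t_{n-1}}^{t_n}K(u)\,dt,\qquad\mathcal Q=\sum|\tau_nK(U^n)-I_n| .$$

**Proposition 5.** *There are $c$ and $C$, depending on $u$ only through $C_0$, such that if $S\ge\mathcal R+\mathcal Q$ and $NS^{p-1}\le c$, then*
$$\|u^n-U^n\|_{(t_n)}+\|\bar u^n-U^n\|_{(t_n)}\le C(\mathcal R+NS^p),\qquad|1-\xi^n|\le CS\qquad(q\le n\le N).$$

*Proof.* Let $y^j=\bar u^j-U^j$ for $j\ge q$, and $y^j=0$ for $j<q$. Let $C_*$ be a constant to be chosen, and put $\Pi=(C_*S)^p$. We choose $c$ last, so we may assume $S\le1$ and $N\Pi\le S$. Until $C_*$ is chosen, all constants are independent of it.

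We prove by induction that
$$\|y^j\|_{(t_j)}\le1,\qquad|1-\xi^j|\le C_*S.\tag{12}$$
Suppose that (12) holds for $q\le j<n$.

*The error in $\bar u$.* Put $w^j=u^j-U^j-y^j$. For $j<q$ this is the starting error. For $q\le j<n$ it equals $(\eta^j-1)\bar u^j$, so $\|w^j\|_{(t_j)}\le C\Pi$. Subtracting the defect equation from (2) gives
$$\tau_j(D_jy+Ay^j)=-\sum_{i=1}^qa_{j,i}w^{j-i}-b_j-\tau_jg_j-\tau_jM\big(h_j+f(B_j\bar u)-f(B_jU)\big).$$
For $j\le n$, (10) and (12) give $|f(B_j\bar u)-f(B_jU)|_{(t_j)}\le C([y]_{j-1}+\mathcal R)$. By Lemma 4,
$$[y]_j^5\le C(\mathcal R+N\Pi)^5+C\sum_{i=q}^j\tau_i[y]_{i-1}^5\qquad(q\le j\le n).$$
The discrete Gronwall inequality yields
$$[y]_n\le C_1(\mathcal R+N\Pi)\le2C_1S.\tag{13}$$
For small $c$ this gives the first half of (12) at $j=n$.

*The error in the dissipation.* Sums now run over $q\le j\le n$. By (10), (13) and $2(m-1)\theta<1$,
$$\sum\tau_j\big\|M^{1/2}\big(\mu(\bar u^j)-\mu(U^j)\big)\big\|^2\le C\sum\tau_j\Big(\|y^j\|_{m+1}^2+t_j^{-2(m-1)\theta}\|y^j\|_{(t_j)}^2\Big)\le CS^2 .$$
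The energy law gives $\sum I_j\le C$, and so $\sum\tau_jK(U^j)\le C+\mathcal Q\le C$. By the Cauchy–Schwarz inequality,
$$\sum\tau_j|K(\bar u^j)-K(U^j)|\le CS.\tag{14}$$

*The auxiliary variable.* Put $E_j=E(U^j)$. The energy law can be written in the same form as (3):
$$E_j=\frac{E_{j-1}}{1+I_j/E_j}.$$
Since $\log(1+x)$ is 1-Lipschitz on $[0,\infty)$,
$$\Big|\log\frac{\tilde r^j}{E_j}\Big|\le\Big|\log\frac{r^{j-1}}{E_{j-1}}\Big|+\pi_j,\qquad\pi_j=\Big|\frac{\tau_jK(\bar u^j)}{E(\bar u^j)}-\frac{I_j}{E_j}\Big| .$$
The positive lower bound on $E$ gives
$$\pi_j\le C\big(\tau_j|K(\bar u^j)-K(U^j)|+|\tau_jK(U^j)-I_j|+I_j|E(\bar u^j)-E_j|\big).$$
Hence $\sum\pi_j\le CS$, by (10), (13) and (14).

Let $q\le j<n$. Then $|\log(E(u^j)/E_j)|\le C([y]_n+\Pi)\le CS$. Since $r^j$ lies between $\tilde r^j$ and $E(u^j)$,
$$|\log(r^j/E_j)|\le\max\big(|\log(\tilde r^j/E_j)|,\ CS\big).$$
Also $|\log(r^{q-1}/E_{q-1})|\le CS$. Iterating these inequalities gives
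$$|\log(\tilde r^n/E_n)|\le CS+\sum\pi_j .$$
Together with $|\log(E(\bar u^n)/E_n)|\le CS$, this yields $|\log\xi^n|\le C_2S$.

Choose $C_*=2C_2$. Then take $c$ small enough that the earlier requirements hold and $C_2S\le1$. It follows that $|1-\xi^n|\le C_*S$, which closes the induction. The error bounds follow from (13) and $\|u^n-\bar u^n\|_{(t_n)}\le C\Pi$. ∎

## 5. Proofs of Theorems A and B

On an admissible mesh, the coefficients of $\tau_nD_n$ and $B_n$ are bounded and $t_n-t_{n-q}\le C\tau_n$. Taylor's formula therefore gives, in any of our norms $\|\cdot\|_*$,
$$\|D_nU-u_t(t_n)\|_*\le C\tau_n^{k-1}\!\int_{t_{n-q}}^{t_n}\!\|\partial_t^{k+1}u\|_*\,dt,\qquad\|B_nU-U^n\|_*\le C\tau_n^{k-1}\!\int_{t_{n-q}}^{t_n}\!\|\partial_t^ku\|_*\,dt.\tag{15}$$
Moreover,
$$\mathcal Q\le\sum_n\tau_n\int_{t_{n-1}}^{t_n}\Big|\frac d{dt}K(u)\Big|\,dt.\tag{16}$$

### 5.1 Proof of Theorem A

Take $\sigma=2$, which satisfies (H). Put $b_n=h_n=0$ and
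$$g_n=D_nU-u_t(t_n)+M\big(f(B_nU)-f(U^n)\big).$$

On bounded subsets of $V^2$ we have $\|f(v)-f(w)\|_m\le C\|v-w\|_m$. This follows from the chain rule, $f\in C^{m+1}$ and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. For $m=2$, note that $f(v)$ inherits the Neumann condition from $v$.

Hence (15) and the Cauchy–Schwarz inequality give
$$\sum_n\tau_n\|g_n\|_{2-m}^2\le C\sum_n\tau_n^{2k}\int_{t_{n-q}}^{t_n}\big(\|\partial_t^{k+1}u\|_{2-m}^2+\|\partial_t^ku\|_m^2\big)dt\le C\tau^{2k}.$$
So $\mathcal R\le C\tau^k$.

Let $M^\dagger$ be the pseudo-inverse of $M$, which is bounded on $L^2$. Since $u_t=-M\mu(u)$, we have $K(u)=(M^\dagger u_t,u_t)$. As $u_t\in H^1(0,T;L^2)$, the derivative of $K(u)$ is integrable, and (16) gives $\mathcal Q\le C\tau$. Apply Proposition 5 with $S=C\tau$. ∎

### 5.2 Time regularity for rough data

Assume the hypotheses of Theorem B, and put $\nu=(s-\sigma)/(2m)\in(0,\kappa]$. For $0<t\le T$ and a function $\psi$ on $[0,\infty)$,
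$$|\psi(\alpha)|\le\frac{Ct\alpha}{(1+t\alpha)^2}\ \text{ for all }\alpha\ge0\quad\Longrightarrow\quad\|\psi(A)u_0\|_{(t)}\le Ct^\nu\|u_0\|_s .\tag{17}$$
Indeed, such a $\psi$ satisfies $|\psi(\alpha)|(1+\alpha)^\vartheta\le Ct^{-\vartheta}$ for $|\vartheta|\le1$. Use this with $\vartheta=(\sigma-s)/(2m)$ and $\vartheta=(2-s)/(2m)$.

**Lemma 6.** *The solution satisfies $u\in C^\infty((0,T];V^2)$, and*
$$\|u(t)\|_{(t)}\le C,\qquad\|u(t)-e^{-tA}u_0\|_{(t)}\le Ct^\kappa,\qquad\|\partial_t^ju(t)\|_{(t)}\le C_jt^{\nu-j}\quad(j\ge1).$$

*Proof.* We use Angenent's time-scaling argument [12]. Let $\mathcal X\subset C((0,T];V^2)$ and $\mathcal Y\subset C((0,T];V^1)$ be the Banach spaces with norms $\sup_t\|v(t)\|_{(t)}$ and $\sup_t|h(t)|_{(t)}$.

The map $v\mapsto f(v)$ is $C^\infty$ from $\mathcal X$ to $\mathcal Y$. For $\sigma>d/2$, this holds because $f$ acts smoothly on the algebra $H^1\cap L^\infty$, with all derivatives bounded on bounded sets. In the cubic case it follows from (11). In the Dirichlet case we use $f(0)=0$ here.

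For $\rho\in(1/2,2)$ define
$$\mathcal S_\rho h(t)=\rho\int_0^te^{-\rho(t-t')A}Mh(t')\,dt'.$$
The spectral theorem gives, for every $j\ge0$,
$$\|\partial_\rho^j\mathcal S_\rho h(t)\|_{(t)}\le C_j\int_0^t(t/t')^\theta(t-t')^{\kappa-1}|h(t')|_{(t')}\,dt'\le C_jt^\kappa\|h\|_{\mathcal Y}.\tag{18}$$
So $\rho\mapsto\mathcal S_\rho$ is smooth with values in the bounded operators from $\mathcal Y$ to $\mathcal X$. Likewise $\rho\mapsto(t\mapsto e^{-\rho tA}u_0)$ is smooth with values in $\mathcal X$.

A mild solution satisfies $u=e^{-tA}u_0-\mathcal S_1f(u)$. We claim that $f(u)\in\mathcal Y$. This is immediate if $\sigma>d/2$. In the cubic case $f(u)\in C([0,T];L^2)$, so the integral equation gives $u\in C((0,T];V^{4/3})$ and $\|u(t)\|_{4/3}\le Ct^{-1/(6m)}$. The embeddings $H^{4/3}\subset L^{18}$ and $H^{1/3}\subset L^{18/7}$ then give
$$\|f(u)\|_1\le C(1+\|u\|_{4/3}^3)\le Ct^{-\theta},$$
together with continuity for $t>0$. This proves the claim. By (18), $u\in\mathcal X$ and the first two estimates hold.

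Now consider the equation
$$v=e^{-\rho tA}u_0-\mathcal S_\rho f(v)\quad\text{in }\mathcal X.\tag{19}$$
Its derivative in $v$ at $(\rho,v)=(1,u)$ is $I+\mathcal T$, where $\mathcal Tv=\mathcal S_1(f'(u)v)$. By (10), (18) and Hölder's inequality as in (9),
$$\|\mathcal Tv(t)\|_{(t)}^5\le C\int_0^t\|v(t')\|_{(t')}^5\,dt'.$$
Thus $\|\mathcal T^j\|^5\le(CT)^j/j!$, and $I+\mathcal T$ is invertible. The implicit function theorem gives a smooth curve $\rho\mapsto v_\rho\in\mathcal X$ of solutions of (19) near $\rho=1$, with $v_1=u$.

The function $t\mapsto u(\rho t)$ also solves (19) for $t\le\min(T,T/\rho)$. The same Hölder estimate and Gronwall's inequality show that it equals $v_\rho$ there. Hence $u$ is smooth in time, and
$$t^j\partial_t^ju(t)=\partial_\rho^jv_\rho(t)\big|_{\rho=1}.$$
Differentiate (19) $j\ge1$ times in $\rho$, and use (17) and (18):
$$\|t^j\partial_t^ju(t)\|_{(t)}\le\|(tA)^je^{-tA}u_0\|_{(t)}+C_jt^\kappa\le C_jt^\nu .\qquad∎$$

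### 5.3 Proof of Theorem B

The mesh (4) satisfies
$$t_0\le CN^{-\gamma},\qquad t_n\le2^\gamma t_{n-1},\qquad\tau_n\le CN^{-1}t_n^{1-1/\gamma}.$$
The hypothesis on $\gamma$ says that $\nu>k/\gamma$.

For $j<q$ we have $t_0\le t_j\le Ct_0$. Apply (17) to $\psi(\alpha)=e^{-t_j\alpha}-(1+t_0\alpha)^{-1}$, and use the second estimate of Lemma 6. This gives
$$\|u^j-U^j\|_{(t_j)}\le Ct_0^\nu\le CN^{-k}.$$

Take $b_n=\tau_n(D_nU-u_t(t_n))$, $g_n=0$ and $h_n=f(B_nU)-f(U^n)$. By (10), (15) and Lemma 6,
$$\|b_n\|_{(t_n)}\le C\tau_n^{k+1}t_n^{\nu-k-1}\le CN^{-k}\tau_nt_n^{\nu-k/\gamma-1},\qquad|h_n|_{(t_n)}\le C\tau_n^kt_n^{\nu-k}\le CN^{-k}.$$
Since $\nu>k/\gamma$, it follows that $\mathcal R\le CN^{-k}$.

By (H), $f(u)$ is bounded in $L^2$ and $f'(u)$ is bounded in $L^3$. Therefore
$$\Big|\frac d{dt}K(u)\Big|=\Big|\frac{d^2}{dt^2}E(u)\Big|\le C\big(\|u_t\|_1^2+\|u_{tt}\|_1\big)\le Ct^{\nu-2}.$$
By (16),
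$$\mathcal Q\le CN^{-1}\int_0^Tt^{\nu-1/\gamma-1}dt\le CN^{-1}.$$

Take $S=C/N$. Since $p\ge3$, Proposition 5 applies for large $N$. It bounds the error by $C(N^{-k}+N^{1-p})\le CN^{-k}$. ∎

## 6. Proof of Theorem C

Here $A=-\partial_x^2$ and $K(v)=\|Av\|^2$. For BDF1 we have $u^{n-1}=(I+\tau_nA)\bar u^n$. Expanding the energy gives
$$E(u^{n-1})=E(\bar u^n)+\tau_nK(\bar u^n)+\delta_n,\qquad\delta_n=\tfrac12\tau_n^2\|A^{3/2}\bar u^n\|^2 .\tag{20}$$
With $\xi^0=1$, the plain scheme therefore satisfies
$$\xi^n=\xi^{n-1}\frac{E(\bar u^{n-1})}{E(u^{n-1})-\delta_n}.\tag{21}$$

In (i) and (ii) all functions are multiples of $\psi_1$, and we identify them with scalars. Then $u(t)=10e^{-t}$, $E(v)=1+v^2/2$ and $K(v)=v^2$.

### Part (i)

Suppose that $\mathrm{err}_N\to0$ along a subsequence. All $o(1)$ terms below refer to this subsequence and are uniform in $n$.

We have $\bar u^n=u^{n-1}/(1+\tau)=u(t_n)+o(1)$. Since $u$ is bounded away from zero, $\eta^n=1+o(1)$. Hence $x_n=\xi^n-1=o(1)$. Moreover,
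$$E(\bar u^{n-1})-E(u^{n-1})=\big(x_{n-1}^2-\tfrac12x_{n-1}^4\big)(\bar u^{n-1})^2,\qquad\delta_n=\tfrac12\tau^2(\bar u^n)^2 .$$
So (21) becomes a discrete Riccati equation:
$$x_n-x_{n-1}=(1+o(1))\,\Gamma(t_n)\big(x_{n-1}^2+\tfrac12\tau^2\big),\qquad\Gamma=\frac{u^2}{E(u)}=-\frac d{dt}\log E(u).$$

Put $Y_n=\sqrt2\,x_n/\tau$. Then $Y_0=0$, the sequence $Y_n$ increases, and
$$Y_n-Y_{n-1}=(1+o(1))\frac{\tau\Gamma(t_n)}{\sqrt2}(1+Y_{n-1}^2).$$
Because $\tau Y_{n-1}=o(1)$, this increment is $o(1)(1+Y_{n-1}^2)^{1/2}$. Thus $1+Y_n^2=(1+o(1))(1+Y_{n-1}^2)$, and
$$\frac\pi2>\arctan Y_N\ge\sum_{n=1}^N\frac{Y_n-Y_{n-1}}{1+Y_n^2}=\frac1{\sqrt2}\log\frac{51}{1+50e^{-4}}+o(1).$$
The logarithm exceeds $\log25>3$, so the right side eventually exceeds $2$. This is a contradiction. ∎

### Part (ii)

Suppose that $e^n=u^n-u(t_n)=O(\tau^k)$ uniformly along a subsequence. By (2) and consistency, also $\bar u^n-u(t_n)=O(\tau^k)=O(\tau^2)$.

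Use $U^j$, $E_j$ and $I_j$ as in Section 4. Taking logarithms in (3), and using $E_{j-1}=E_j+I_j$, we get
$$\log\xi^n=\sum_{j=q}^n\log\frac{E_j+I_j}{E_j+\tau K(U^j)}+O(\tau^2).$$
Since $K(u(t))=100e^{-2t}$, we have $I_j-\tau K(U^j)\ge c\tau^2$. Hence $\xi^n-1\ge c\tau$ for $n\ge N/2$ and large $N$. For these $n$, the numbers $u^n-\bar u^n=-(1-\xi^n)^p\bar u^n$ have a common sign and modulus at least $c\tau^p$.

On the other hand, (2) gives
$$\sum_{i=0}^qa_ie^{n-i}+\tau e^n=(a_0+\tau)(u^n-\bar u^n)+O(\tau^{k+1}).$$
Sum over $N/2\le n\le N$. Since $\sum a_i=0$, the first term telescopes, and the left side sums to $O(\tau^k)$. So $c\tau^{p-1}\le C\tau^k$, which is impossible for $p\le k$ as $\tau\to0$. ∎

### Part (iii)

Let $v^0=u^0$ and $v^n=(I+\tau_nA)^{-1}v^{n-1}$ be the backward Euler solution without rescaling. Put $P_0=1$ and $P_n=\eta^1\cdots\eta^n$. Then $u^n=P_nv^n$ and $\bar u^n=P_{n-1}v^n$.

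Let $\varepsilon=\max_n|P_n-1|$. We have $(v^n,\psi_1)=e^{-t_n}+O(1/N)$ and $(u(t_n),\psi_1)=e^{-t_n}$. Therefore
$$\mathrm{err}_N\ge c\varepsilon-C/N.\tag{22}$$

For large $N$ choose $j$ with $1\le4^jt_0<4$, so that $j\le C\log N$. We have $\tau_1\ge t_0$ and $\bar u^1=v^1$. Keeping only the mode $\psi_{2^j}$ in $\delta_1$ gives
$$\delta_1\ge\frac1{2(j+1)^2}\Big(\frac{4^j\tau_1}{1+4^j\tau_1}\Big)^2\frac1{(1+4^jt_0)^2}\ge c(\log N)^{-2}.\tag{23}$$

If $\varepsilon>1/4$, then (22) bounds the error below by a positive constant. So suppose $\varepsilon\le1/4$. Then $|1-\xi^N|^p=|1-\eta^N|\le3\varepsilon$. Also
$$K(\bar u^n)=(1+O(\varepsilon))K(v^n),\qquad E(\bar u^n)=(1+O(\varepsilon))E(v^n).$$
The identity (20), applied to the sequence $v$, gives $E(v^{n-1})\ge E(v^n)+\tau_nK(v^n)$, with difference $\delta_1$ at $n=1$. In particular $\sum\tau_nK(v^n)\le E(v^0)\le E(u_0)$. Taking logarithms in (3), we obtain
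$$\log\xi^N=\sum_{n=1}^N\log\frac{E(v^{n-1})}{E(v^n)+\tau_nK(v^n)}+O(\varepsilon)\ge\frac{\delta_1}{E(u_0)}-C\varepsilon .$$
Since $\log\xi^N\le\xi^N-1\le(3\varepsilon)^{1/p}$, it follows that $\delta_1\le C\varepsilon^{1/p}$. Now (22) and (23) give $\mathrm{err}_N\ge c(\log N)^{-2p}$.

Finally let $p$ be even, and suppose again that $\varepsilon\le1/4$. Then $0<\eta^n\le1$ for all $n$, so $E(u^n)\le E(\bar u^n)$. By (21), $\xi^n$ is nondecreasing, and
$$\xi^n-1\ge\xi^1-1\ge\delta_1/E(u_0)\qquad(n\ge1).$$
Hence $P_N\le\exp(-cN(\log N)^{-2p})$, which contradicts $\varepsilon\le1/4$ for large $N$. So $\varepsilon>1/4$ for all large $N$, and (22) gives $\liminf\mathrm{err}_N>0$. ∎
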